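\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{lowHard}}
\newtheorem*{introB}{Theorem \ref{elementary}}
\newtheorem*{introC}{Theorem \ref{isomorphisms}}
\newtheorem*{introD}{Theorem \ref{allDegrees}}

\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Low Linear Orderings with Computable Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some low linear orderings have computable copies and others do not.
Downey asked for a description of the order types for which lowness is enough.
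We show that there is no complete description: the index set of the low linear
orderings with a computable copy is $\Sigma^1_1$-complete.
More generally, for every noncomputable set $X$, the index set of the
$X$-computable linear orderings with a computable copy is $\Sigma^1_1$-hard.
We construct a computable linear ordering that has, for every computable
$\alpha$, a $\Sigma_\alpha$ elementary substructure with a low copy and no
computable copy. We also show that a low linear ordering can have computable
copies without being hyperarithmetically isomorphic to any of them.
\end{abstract}

\maketitle

\section{Introduction}

A set $X$ is low if $X'\equiv_T\mathbf{0}'$. A structure of low degree carries
very little information, and one may hope to remove that information by passing
to an isomorphic copy. Downey and Jockusch \cite{DJ94} showed that this is always
possible for Boolean algebras. For linear orderings it is not. Jockusch and Soare
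\cite{JS91} found, in each nonzero c.e.\ degree, a linear ordering with no
computable copy. Downey and Seetapun extended this to the nonzero $\Delta^0_2$
degrees, and Knight to all nonzero degrees (see \cite{Downey98}). Miller
\cite{Miller01} built a single ordering that has no computable copy but has a
copy in every nonzero $\Delta^0_2$ degree. Downey observed that it has a copy in
every hyperimmune degree (see \cite{GKLT15}).

On the other hand, Downey and Moses \cite{DM89} proved that low discrete
orderings do have computable copies. In his 1998 survey \cite{Downey98}, Downey
posed the problem of describing the properties of order types which guarantee
that a low ordering has a computable copy. Several such properties have been
found. They include being strongly $\eta$-like \cite{Frolov06}, having a bound on
the sizes of the finite blocks \cite{ATF09,Frolov10}, and having finitely many
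descending cuts \cite{KM11}. Sufficient conditions for general structures are
given in \cite{SJI18} and, recently, in \cite{Maia26}. From the other side, Frolov
and Zubkov have found counterexamples of very simple order type, among them a
strong $\eta$-representation \cite{FZsimple} and a scattered ordering
\cite{FZscattered}.

We show that these two lines of work cannot meet in a characterization. Following
Goncharov and Knight \cite{GK02}, we make this precise with an index set.

\begin{definition}
For a set $X$, let $\Comp^X$ be the set of all $e$ such that $\Phi_e^X$ is the
atomic diagram of a linear ordering that has a computable copy.
\end{definition}

For low $X$, the definition itself shows that $\Comp^X$ is $\Sigma^1_1$. A useful
characterization would give a simpler bound. Our first theorem says that there is
none.

\begin{introA}
If $X$ is low and noncomputable, then $\Comp^X$ is $\Sigma^1_1$-complete.
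\end{introA}

The reduction has the same form as one in the work of Calvert, Cenzer, Gonzalez and
Harizanov on generically computable linear orderings \cite[Section 3.4]{CCGH}.
They place an obstruction in the block sizes of an ordering, and combine it with
an arbitrary ordering $L$. A descending sequence in $L$ gives a computable way
around the obstruction. When $L$ is well founded there is no way around it. They
then move the construction to other levels by multiplying by orderings such as
$\eta+2+\eta$. Our proof has analogues of both steps.

Their obstruction is a set of block sizes with no infinite $\Sigma^0_3$ subset.
This is unavailable to us, since the block sizes of a low ordering form a
$\Sigma^0_3$ set. Our obstruction is a diagonalization against all computable
orderings. The basic strategy, which compares a finite initial block with the
number of predecessors of a point in the opposing ordering, is adapted from
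Jockusch and Soare and from Miller. We arrange that an opponent can survive this
strategy only by enumerating a descending sequence in a prescribed interval. The
main task is then to show that a computable ordering really does survive when
that interval is suitably ill founded.

The closest earlier completeness theorem is that of Harrison-Trainor \cite{HT18},
who showed that having a decidable copy is $\Sigma^1_1$-complete for arbitrary
computable structures. In his proof, too, the success of a diagonalization depends
on whether an auxiliary ordering is well founded. His construction attaches c.e.\
labels to elements. Linear orderings offer nothing of this kind, since all
infinite ones have the same existential theory.

Section 2 collects background, and Section 3 contains the construction and the
proof of Theorem \ref{lowHard}. In Section 4 we draw two conclusions about
Downey's problem. The first concerns $\Sigma_\alpha$ elementary substructures, the
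central notion of \cite{CCGH}.

\begin{introB}
There is a computable linear ordering $N$ with the following property. For every
computable ordinal $\alpha\geq1$, $N$ has a scattered $\Sigma_\alpha$ elementary
substructure $N_\alpha$ that has a low copy and no computable copy. Moreover,
$N_\alpha$ is a $\Sigma_\alpha$ elementary substructure of a scattered ordering
with a computable copy.
\end{introB}

Further sufficient conditions can certainly be found. However, $N$ satisfies no
sufficient condition that is expressed by an infinitary sentence of computable
rank, so even all of these together are not necessary. The second conclusion
contrasts with the arithmetical isomorphisms obtained in positive results such as
\cite{Frolov10}.

\begin{introC}
There is a low linear ordering that has a computable copy, but is not
hyperarithmetically isomorphic to any computable ordering.
\end{introC}

In Section 5 we remove the hypothesis of lowness. This strengthens Knight's
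theorem mentioned above.

\begin{introD}
If $X$ is noncomputable, then $\Comp^X$ is $\Sigma^1_1$-hard. If $X$ is also
hyperarithmetical, then $\Comp^X$ is $\Sigma^1_1$-complete.
\end{introD}

\section{Background about Orderings and Degrees}

All orderings are countable. We write $\omega$, $\zeta$ and $\eta$ for the order
types of $\mathbb N$, $\mathbb Z$ and $\bQ$, and identify a natural number with
the ordering of that size. The product $A\cdot B$ is obtained by replacing each
point of $B$ with a copy of $A$. A \emph{block} is a maximal set of points any two
of which have only finitely many points between them. An ordering is
\emph{scattered} if $\eta$ does not embed in it.

\subsection{Products and Powers}

The following orderings will serve as parameters in our construction.

\begin{definition}
An \emph{$\omega$-ordering} is an ordering $K=\omega\cdot K_0$, where $K_0$ has a
least element. It is \emph{computable} if $K_0$ is. An index for $K$ consists of
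an index for $K_0$ together with the least element of $K_0$.
\end{definition}

Such a $K$ has no greatest element, and all of its blocks have type $\omega$. From
an index for $K$ and a number $n$ we can list the first $n$ elements of $K$.

For an ordering $L$, let $\omega^L$ be the set of finitely supported functions
from $L$ to $\omega$, compared at the greatest point where they differ. Powers
with ill-founded exponents are used for a related purpose in \cite{GMS13}. Put
\[K_L=\omega\cdot\omega^L.\]
If $L$ is computable, then $K_L$ is a computable $\omega$-ordering, uniformly in
$L$.

\begin{lemma}\label{absorb}
If $L$ is well founded, then so is $K_L$. If $L$ is ill founded, then
$K_L\cdot(1+\zeta)\cong K_L$.
\end{lemma}

\begin{proof}
The first statement is a fact about ordinal exponentiation. For the second, write
$L=W+L'$, where $W$ is the longest well-ordered initial segment. Then $L'$ is
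nonempty and has no least element, and
$\omega^L\cong\omega^W\cdot\omega^{L'}$.

The ordering $\omega^{L'}$ has a least element and no greatest element. It is also
dense. Indeed, if $f<g$, choose $y\in L'$ below the supports of both, and change
the value of $f$ at $y$ to $1$. The result lies between $f$ and $g$. Hence
$\omega^{L'}\cong1+\eta$. Finally, $(1+\eta)\cdot(1+\zeta)\cong1+\eta$.
\end{proof}

We use two classical facts, for which see \cite{AK00,Sacks90}. For every
$\Sigma^1_1$ set $S$ there is a uniformly computable sequence of orderings $L_i$
such that $L_i$ is ill founded if and only if $i\in S$. There is a computable
ordering $H$ of type $\omega_1^{ck}\cdot(1+\eta)$, due to Harrison
\cite{Harrison68}.

The next lemma is due to Downey and Knight \cite{DK92}. We include a proof because
we need the uniformity.

\begin{lemma}\label{inversion}
Let $A$ be an infinite linear ordering and let $Y$ be a set. Then $A$ has a
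$Y'$-computable copy if and only if $(\eta+2+\eta)\cdot A$ has a $Y$-computable
copy. An index for the second copy can be computed from an index for the first.
\end{lemma}

\begin{proof}
In a $Y$-computable copy of $(\eta+2+\eta)\cdot A$, the pairs of adjacent points
form a $Y'$-computable set, and they are ordered in type $A$.

Conversely, let $A$ be $Y'$-computable. Then $Y'$ computes an isomorphism from
$(\eta+1+\eta)\cdot A$ to $\bQ$. Let $P\leq_T Y'$ be the image of the set of middle
points. By the Limit Lemma there is a $\Pi^0_1(Y)$ relation $R(q,n)$ that holds for
exactly one $n$ if $q\in P$, and for no $n$ otherwise. Let $D_{q,n}$ be an ordering
with two points, which we fill in to a copy of $1+\eta+1$ if $R(q,n)$ is ever
refuted. Replace each $q\in\bQ$ with $\sum_{n\in\omega}(\eta+D_{q,n})$. This sum has
type $\eta+2+\eta$ if $q\in P$ and type $\eta$ otherwise. The result is a
$Y$-computable copy of $(\eta+2+\eta)\cdot A$.
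\end{proof}

\subsection{$\Sigma_\alpha$ Elementary Substructures}

Here $\Sigma_\alpha$ refers to formulas of $\mathcal L_{\omega_1,\omega}$, which
need not be computable. We write $A\prec_\alpha B$ if $A$ is a substructure of $B$
and each tuple from $A$ satisfies the same $\Sigma_\alpha$ formulas in $A$ as in
$B$.

We verify this relation with symmetric back-and-forth relations. Let
$(A,\bar a)\approx_0(B,\bar b)$ mean that the two tuples are ordered in the same
way. For $\alpha>0$, let $(A,\bar a)\approx_\alpha(B,\bar b)$ mean that for every
$\gamma<\alpha$, each finite extension of either tuple is $\approx_\gamma$ to some
extension of the other. By induction on $\alpha$, tuples related by
$\approx_\alpha$ satisfy the same $\Sigma_\alpha$ formulas. Also, $\approx_\alpha$
is preserved by ordered sums, since one can respond in each summand separately.

The following is a weak form of a calculation of Ash (see
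\cite[Chapter 15]{AK00}).

\begin{lemma}\label{powers}
If $A$ and $B$ have least elements, then
$\omega^\alpha\cdot A\approx_\alpha\omega^\alpha\cdot B$. If $\alpha\geq1$ and
$\bar x$ lies in the initial copy of $\omega^\alpha$ in $\omega^\alpha\cdot B$, then
$(\omega^\alpha,\bar x)\approx_\alpha(\omega^\alpha\cdot B,\bar x)$.
\end{lemma}

\begin{proof}
We prove the first statement by induction. The case $\alpha=0$ is trivial. Let
$\gamma<\alpha$, and let $x_1<\dots<x_n$ be points of $\omega^\alpha\cdot A$. Each
of the intervals $(-\infty,x_1)$ and $(x_i,x_{i+1})$ has type $\delta$ or
$\omega^\gamma\cdot C+\delta$, where $\delta<\omega^\gamma$ and $C$ has a least
element.

Choose $y_1<\dots<y_n$ in $\omega^\alpha\cdot B$ so that the corresponding
intervals have type $\delta$ or $\omega^\gamma+\delta$, respectively. There is room
for these points in the initial copy of $\omega^\alpha$. Each of $(x_n,\infty)$ and
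$(y_n,\infty)$ has the form $\omega^\gamma\cdot C$ for some $C$ with a least
element. By induction, corresponding intervals are $\approx_\gamma$, and hence so
are the two tuples. The argument is symmetric in $A$ and $B$.

For the second statement, the intervals cut out by $\bar x$ are the same in both
orderings, except for the last. The two last intervals have types $\omega^\alpha$
and $\omega^\alpha\cdot B$, so the first statement applies.
\end{proof}

\subsection{Hyperimmune Degrees}

A function $g$ \emph{dominates} $f$ if $f(n)\leq g(n)$ for all but finitely many
$n$. A set has \emph{hyperimmune degree} if it computes a function that no
computable function dominates. Miller and Martin \cite{MM68} showed that every
noncomputable $\Delta^0_2$ set has hyperimmune degree. In particular, this holds
for every noncomputable low set.

\section{Hardness for Low Linear Orderings}

In this section we assign an ordering $M(K)$ to each $\omega$-ordering $K$. We
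first show that $M(K)$ has no computable copy when $K$ is well founded. We then
give two constructions for computable $K$. One produces a computable copy of
$M(K\cdot(1+\zeta))$. The other produces a copy of $M(K)$ from any set of
hyperimmune degree. Lemma \ref{absorb} will then give the reduction.

\subsection{The Orderings $M(K)$}

Our ordering has the form
\[M(K)=\sum_{e\in\omega}\big((2e+1)+\zeta+Q_e(K)\big),\]
where $Q_e(K)$ is $\omega$, or $K$, or $k+\zeta$ for some even $k>0$. None of these
has a greatest element or a block of odd finite size. So for each $e$, the displayed
summand $2e+1$ is the only block of $M(K)$ of that size. These blocks mark off the
pieces $\zeta+Q_e(K)$.

Let $R_e$ be the $e$th c.e.\ subset of $\bQ$, with the inherited order. Every
computable linear ordering is isomorphic to some $R_e$. We choose $Q_e(K)$ by
watching $R_e$. Fix $e$. Everything that follows is uniform in $e$.

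\begin{definition}
A \emph{guess} $u$ is a tuple of rationals
\[p_1<\dots<p_{2e+1}<c<q_1<\dots<q_{2e+3}.\]
It is \emph{correct} if its entries belong to $R_e$, the $p_i$ form a block of
$R_e$, the $q_i$ form a block of $R_e$, and $c$ has no immediate predecessor in
$R_e$. The \emph{interval} of $u$ is the c.e.\ set
$I_u=\{x\in R_e: c\leq x<q_1\}$.
\end{definition}

We identify guesses with natural numbers. Adjacency in $R_e$ is $\Pi^0_1$, and
having no immediate predecessor or no immediate successor is $\Pi^0_2$. So
correctness is $\Pi^0_2$. Fix a computable relation ``stage $s$ confirms $u$'' such
that $u$ is correct if and only if infinitely many stages confirm it. Let $u_s$ be
the least $u<s$ that stage $s$ confirms, and let $u_s=s$ if there is none. Then
$\liminf_s u_s$ is the least correct guess if there is one, and is $\infty$
otherwise.

\begin{definition}
For $s>0$, let $s^-$ be the last stage $t<s$ with $u_t\leq u_s$. It exists because
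$u_0=0$. The stage $s$ is a \emph{continuation} if $u_{s^-}=u_s$. Every other
stage, including $0$, is a \emph{restart}. A \emph{run} is a maximal sequence
$s_0<s_1<\cdots$ in which $s_0$ is a restart and each $s_{j+1}$ is a continuation
with $s_{j+1}^-=s_j$.
\end{definition}

Each stage belongs to exactly one run, and each run is a computable set. All stages
of a run have the same guess. Any stage strictly between two consecutive stages of a
run has a larger guess. If $\liminf_s u_s=u<\infty$, then there is exactly one
infinite run, and its guess is $u$. If $\liminf_s u_s=\infty$, then all runs are
finite.

Each run keeps an even \emph{counter} $k_s$, and it may \emph{hold} a point of its
interval. At a restart $s$ we put $k_s=6s+2$ and hold no point. At a continuation
$s$ with guess $u$, we search the finite part of $I_u$ enumerated by stage $s$ for a
point $d$ such that
\begin{enumerate}
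\item $d$ has at least $k_{s^-}+2$ predecessors in this finite part, and
\item $d$ is smaller than the point that the run currently holds, if there is one.
\end{enumerate}
If we find one, the run now holds the first such $d$, we put $k_s=k_{s^-}+2$, and we
call $s$ an \emph{advance}. Otherwise the held point is unchanged and
$k_s=k_{s^-}$. In either case, a point held by the run at stage $s$ has at least
$k_s$ predecessors in $I_u$.

\begin{definition}\label{defQ}
If there is an infinite run, let $k\leq\infty$ be the limit of its counter. Put
\[
Q_e(K)=\begin{cases}
\omega&\text{if there is no infinite run,}\\
k+\zeta&\text{if there is an infinite run and }k<\infty,\\
K&\text{if there is an infinite run and }k=\infty.
\end{cases}
\]
\end{definition}

This completes the definition of $M(K)$. Which case applies to $e$ does not depend
on $K$. Note also that $M(K)$ is scattered whenever $K$ is.

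\subsection{The Well-Founded Case}

\begin{proposition}\label{noCopy}
If $K$ is a well-founded $\omega$-ordering, then $M(K)$ has no computable copy.
\end{proposition}

\begin{proof}
Suppose that $R_e\cong M(K)$, and identify the two orderings. A guess for $e$ is
correct exactly when it consists of the block of size $2e+1$, a point $c$ of
$Q_e(K)$ with no immediate predecessor, and the block of size $2e+3$. The first
point of $Q_e(K)$ is such a $c$. Hence there is an infinite run, and its guess $u$
is correct. Let $k$ be the limit of its counter.

Case 1: $k<\infty$.

Here $Q_e(K)=k+\zeta$, and only its first point lacks an immediate predecessor. So
$I_u\cong k+\zeta$. Consider the run after its counter has reached $k$. If it holds
a point, that point has at least $k$ predecessors in $I_u$, and so it lies in the
copy of $\zeta$. Choose $d$ in the copy of $\zeta$, below the held point if there is
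one. Then $d$ has infinitely many predecessors in $I_u$. Eventually $d$ and $k+2$ of
its predecessors are enumerated, and the run advances. This contradicts the choice
of $k$.

Case 2: $k=\infty$.

Here $Q_e(K)=K$, so $I_u$ is a final segment of $K$. The points held at the
successive advances form an infinite descending sequence in $I_u$. This contradicts
the well-foundedness of $K$.
\end{proof}

\subsection{Building Copies}

Let $K$ be a computable $\omega$-ordering and fix $e$. Both of our constructions
build a chain of finite orderings $F_0\subseteq F_1\subseteq\cdots$ with union $F$.
We put $F_{-1}=\varnothing$. They obey the same three rules.
\begin{enumerate}
\item[(i)] Each $F_s$ comes with a decomposition $F_s=A_s+B_s$ and an embedding
$a_s:A_s\to K$.
\item[(ii)] At a restart $s$, we add points at the right end of $F_{s-1}$ until there
are $k_s=6s+2$ points in all. We put $A_s=F_s$, and $a_s$ maps $A_s$ onto the first
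$k_s$ elements of $K$.
\item[(iii)] At a continuation $s$, we add at least one and at most five points to
$F_{s-1}$, and $a_s$ extends $a_{s^-}$.
\end{enumerate}
By induction $|F_s|\leq6s+2$, so rule (ii) can always be followed, and it adds at
least one point. The next lemma shows that work done for a larger guess only
lengthens the ordering on the right.

\begin{lemma}\label{endExt}
Suppose that the rules are obeyed through stage $s$. If $r\leq s$ and $u_t>u_r$
whenever $r<t\leq s$, then $F_r$ is an initial segment of $F_s$.
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $r<s$. Let $\rho$ be the restart that
begins the run of $s$. Every stage from $\rho$ to $s$ has a guess at least
$u_s>u_r$, so $r<\rho$. By induction, $F_r$ is an initial segment of $F_{\rho-1}$.
By (ii), it is an initial segment of $F_\rho=A_\rho$. The embedding $a_s$ extends
$a_\rho$, whose range is an initial segment of $K$. So $A_\rho$ is an initial
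segment of $A_s$, and hence of $F_s$.
\end{proof}

We use the lemma in two ways. First, if $s$ is a continuation and $r=s^-$, then
\begin{equation}\label{shape}
F_{s-1}=A_r+B_r+C
\end{equation}
for some finite, possibly empty, $C$. Second, suppose that there is no infinite run.
For each $n$ there is then a last stage $r$ with $u_r\leq n$, and $F_r$ is an
initial segment of $F$. These stages are unbounded, so $F\cong\omega$, as
Definition \ref{defQ} requires.

It remains to describe the continuations and to identify $F$ when there is an
infinite run. In that case $F$ is the union of the $F_s$ for $s$ in the run.

Suppose that a finite interval $A$ of the current ordering comes with an embedding
into an infinite computable ordering $J$. To \emph{insert the next element of $J$}
into $A$, we take the element of $J$ with least code outside the range of the
embedding. We add a new point to $A$ in the corresponding position, and extend the
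embedding to it.

\begin{proposition}\label{compCopy}
If $K$ is a computable $\omega$-ordering, then $M(K\cdot(1+\zeta))$ has a computable
copy.
\end{proposition}

\begin{proof}
In addition to $a_s$ we maintain an embedding $b_s:B_s\to K\cdot\zeta$, which is
empty at restarts.

Let $s$ be a continuation and let $r=s^-$. Write $F_{s-1}$ as in \eqref{shape}. Add
one point immediately after $A_r$ and one at the right end, and put
\[A=A_r,\qquad B=1+B_r+C+1.\]
Since $K\cdot\zeta$ has no endpoints, we can effectively extend $b_r$ to $B$. If $s$
is an advance, we also insert the next two elements of $K$ into $A$, and the next
element of $K\cdot\zeta$ into $B$. Let $A_s$, $B_s$, $a_s$ and $b_s$ be the
resulting orderings and maps. Rule (iii) holds, and $|A_s|=k_s$ at every stage.

Suppose that there is an infinite run, and let $k$ be the limit of its counter.

Case 1: $k<\infty$.

Once the counter has reached $k$, the set $A_s$ is constant along the run and has
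$k$ elements. At each later stage of the run, $B_s$ is obtained from $B_{s^-}$ by
adding points at both ends and nowhere else. So $F\cong k+\zeta$.

Case 2: $k=\infty$.

The run has infinitely many advances. So the union of the $a_s$ along the run is onto
$K$, and the union of the $b_s$ is onto $K\cdot\zeta$. Hence
$F\cong K+K\cdot\zeta=K\cdot(1+\zeta)$.

In every case $F\cong Q_e(K\cdot(1+\zeta))$. The construction is computable uniformly
in $e$, so the sum defining $M(K\cdot(1+\zeta))$ has a computable copy.
\end{proof}

The part $B_s$ is built in case the counter never increases again, and it is the
source of the descending sequence in the limit. With a hyperimmune oracle we can
foresee, infinitely often, a counter value large enough to move all of $B_s$ into
$A_s$. This removes the descending sequence.

\begin{proposition}\label{hypCopy}
Let $X$ have hyperimmune degree. From an index for a computable $\omega$-ordering
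$K$, we can compute an index for an $X$-computable copy of $M(K)$.
\end{proposition}

\begin{proof}
Fix $f\leq_T X$ that no computable function dominates. We may assume that $f$ is
nondecreasing and that $f(n)\geq n$ for all $n$.

Let $s$ be a continuation and let $r=s^-$. Write $F_{s-1}$ as in \eqref{shape}. Using
$X$, compute the largest value $k^*$ that the counter of the run of $s$ takes at a
stage $\leq f(s)$.
\begin{itemize}
\item If $k^*>|F_{s-1}|$, we \emph{merge}. Extend $a_r$ to all of $F_{s-1}$ by
mapping $B_r+C$ above the range of $a_r$. This is possible because $K$ has no
greatest element. Then insert the next element of $K$. Let $A_s$ be the whole
resulting ordering, and let $B_s=\varnothing$.
\item Otherwise, add two points as before and put $B_s=1+B_r+C+1$. If $|A_r|<k_s$,
obtain $A_s$ by inserting the next element of $K$ into $A_r$. If not, put $A_s=A_r$.
\end{itemize}
Rule (iii) holds in both cases.

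Suppose that there is an infinite run, and let $k$ be the limit of its counter.

Case 1: $k<\infty$.

We have $|A_s|\leq k$ throughout the run. This is true at its restart. A merge gives
$|A_s|=|F_{s-1}|+1\leq k^*\leq k$. The other alternative enlarges $A_r$, by one
point, only when $|A_r|<k_s\leq k$.

Since $|F_s|$ tends to infinity, the run merges only finitely often. After that,
$A_s$ grows until it has exactly $k$ elements and then stays fixed. Meanwhile $B_s$
grows at both ends and nowhere else. So $F\cong k+\zeta$.

Case 2: $k=\infty$.

Let $s(n)$ be the first continuation in the run with $s(n)\geq n$. Let $t(n)$ be the
first stage of the run at which the counter exceeds $6s(n)+2$. The function $t$ is
total and computable, so $f(n)>t(n)$ for infinitely many $n$. For such an $n$ we have
$f(s(n))>t(n)$, and so at stage $s(n)$,
\[k^*>6s(n)+2\geq|F_{s(n)-1}|.\]
Thus the run merges infinitely often. It follows that the union of the $a_s$ along
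the run is defined on all of $F$ and is onto $K$. Hence $F\cong K$.

In every case $F\cong Q_e(K)$. The construction is $X$-computable uniformly in $e$
and in the index for $K$, and the proposition follows.
\end{proof}

For $K=\omega$, Propositions \ref{noCopy} and \ref{hypCopy} give examples of the kinds
already found in \cite{Miller01} and \cite{FZscattered}. What matters for us is that
$K$ can be varied, and that Proposition \ref{compCopy} applies to the same family of
orderings.

\subsection{The Reduction}

\begin{proposition}\label{reduction}
Let $L$ be a computable linear ordering. Then $M(K_L)$ has a computable copy if and
only if $L$ is ill founded.
\end{proposition}

\begin{proof}
If $L$ is well founded, then so is $K_L$, and Proposition \ref{noCopy} applies. If
$L$ is ill founded, then $M(K_L)\cong M(K_L\cdot(1+\zeta))$ by Lemma \ref{absorb}, and
Proposition \ref{compCopy} applies.
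\end{proof}

\begin{corollary}\label{hypHard}
If $X$ has hyperimmune degree, then $\Comp^X$ is $\Sigma^1_1$-hard.
\end{corollary}

\begin{proof}
Let $S$ be $\Sigma^1_1$. Take a uniformly computable sequence of orderings $L_i$ such
that $L_i$ is ill founded exactly when $i\in S$. By Proposition \ref{hypCopy} there is
a computable function $h$ such that $\Phi^X_{h(i)}$ is a copy of $M(K_{L_i})$. By
Proposition \ref{reduction}, $i\in S$ if and only if $h(i)\in\Comp^X$.
\end{proof}

\begin{theorem}\label{lowHard}
If $X$ is low and noncomputable, then $\Comp^X$ is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
Such an $X$ has hyperimmune degree, so hardness follows from Corollary \ref{hypHard}.
For the upper bound, $e\in\Comp^X$ if and only if $\Phi^X_e$ is a linear ordering and
there is a function that maps it isomorphically onto a computable ordering. This is
$\Sigma^1_1$ relative to $X$, and hence $\Sigma^1_1$, since $X$ is hyperarithmetical.
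\end{proof}

\section{Consequences for Sufficient Conditions and Isomorphisms}

A positive result on Downey's problem has two parts: a condition on the order type,
and a construction of an isomorphism onto a computable ordering. In this section we
show that neither part can be confined to the hyperarithmetical hierarchy.

\subsection{Sufficient Conditions}

It is shown in \cite[Section 3.6]{CCGH} that the class of linear orderings with a
computable copy is Borel, but is not defined by any sentence of computable rank. The
examples used there code transfinite jumps. The next theorem gives low examples.

\begin{theorem}\label{elementary}
There is a computable linear ordering $N$ with the following property. For every
computable ordinal $\alpha\geq1$, $N$ has a scattered $\Sigma_\alpha$ elementary
substructure $N_\alpha$ that has a low copy and no computable copy. Moreover,
$N_\alpha$ is a $\Sigma_\alpha$ elementary substructure of a scattered ordering with
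a computable copy.
\end{theorem}

\begin{proof}
The Harrison ordering satisfies $H\cong\omega\cdot H$, so we may regard it as a
computable $\omega$-ordering. It also satisfies $H\cdot(1+\zeta)\cong H$. By
Proposition \ref{compCopy}, $M(H)$ has a computable copy $N$.

Let $\alpha\geq1$ be computable, so that $\omega^\alpha$ is a computable
$\omega$-ordering. Put $N_\alpha=M(\omega^\alpha)$. This ordering is scattered. It has
a low copy by Proposition \ref{hypCopy}, and no computable copy by Proposition
\ref{noCopy}.

Let $B$ be any ordering with a least element. For each $e$, either
$Q_e(\omega^\alpha)=Q_e(\omega^\alpha\cdot B)$, or these orderings are $\omega^\alpha$
and $\omega^\alpha\cdot B$. In the second case we identify $\omega^\alpha$ with the
initial copy. This makes $N_\alpha$ a substructure of $M(\omega^\alpha\cdot B)$. By
Lemma \ref{powers} and the preservation of $\approx_\alpha$ under sums,
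\[N_\alpha\prec_\alpha M(\omega^\alpha\cdot B).\]
Taking $B=H$ gives $N_\alpha\prec_\alpha N$, since $\omega^\alpha\cdot H\cong H$.
Taking $B=1+\zeta$ gives a scattered extension, which has a computable copy by
Proposition \ref{compCopy}.
\end{proof}

\begin{corollary}
Let $\varphi$ be a sentence of $\mathcal L_{\omega_1,\omega}$ that is $\Sigma_\alpha$
for some computable $\alpha$. Suppose that every low scattered ordering satisfying
$\varphi$ has a computable copy. Then $\varphi$ is false in $N$. It is also false in
some computable scattered ordering.
\end{corollary}

\begin{proof}
We may assume that $\alpha\geq1$. By hypothesis $\varphi$ is false in $N_\alpha$, and
so it is false in both of the extensions from Theorem \ref{elementary}.
\end{proof}

In particular, no computable infinitary sentence picks out the low orderings with a
computable copy, even among the scattered ones.

\subsection{The Complexity of Isomorphisms}

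\begin{theorem}\label{isomorphisms}
There is a low linear ordering that has a computable copy, but is not
hyperarithmetically isomorphic to any computable ordering.
\end{theorem}

\begin{proof}
Fix a noncomputable low set $X$. Let $D$ be the set of all $e$ such that $\Phi_e^X$ is
a linear ordering with a hyperarithmetical isomorphism onto a computable ordering.
Kleene showed that the $\Pi^1_1$ predicates are closed under existential
quantification over hyperarithmetical functions (see \cite{Sacks90}). So $D$ is
$\Pi^1_1$. We have $D\subseteq\Comp^X$, and $\Comp^X$ is not $\Pi^1_1$ by Theorem
\ref{lowHard}. Any $e\in\Comp^X\setminus D$ gives the required ordering.
\end{proof}

\section{Beyond the Hyperimmune Degrees}

We now extend Corollary \ref{hypHard} to every noncomputable set. As in
\cite[Section 3.5]{CCGH}, we shift the construction by multiplying by $\eta+2+\eta$. A
single shift is enough, because of the following dichotomy. Its proof uses only
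standard facts about $\Pi^0_1$ classes, but we do not know a reference for it.

\begin{lemma}\label{dichotomy}
Let $X$ be noncomputable. Either $X$ has hyperimmune degree, or $X'$ computes a function
that no $\mathbf 0'$-computable function dominates.
\end{lemma}

\begin{proof}
Suppose that $X$ does not have hyperimmune degree. Then $X$ is not $\Delta^0_2$, by the
theorem of Miller and Martin.

List the $\Pi^0_1$ subsets of $2^\omega$ as $P_0,P_1,\dots$. When $P_e$ is nonempty, let
$\lambda_e$ be its leftmost element. The oracle $\mathbf 0'$ decides whether $P_e$ is
empty, and if it is not, computes $\lambda_e$ uniformly. In particular,
$X\neq\lambda_e$. If $X\in P_e$, let $f(e)$ be the least $n$ with
$X\res n\neq\lambda_e\res n$. Otherwise let $f(e)=0$. Then $f$ is total and
$f\leq_T X'$.

Suppose that some $g\leq_T\mathbf 0'$ dominates $f$. After changing finitely many values
of $g$, we may assume that $f(e)\leq g(e)$ for all $e$. Let
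\[
G=\{Y\in2^\omega:\text{for all }e,\text{ if }Y\in P_e\text{ then }
Y\res g(e)\neq\lambda_e\res g(e)\}.
\]
Then $X\in G$. The set of pairs $(e,\sigma)$ such that $P_e\neq\varnothing$ and
$\sigma=\lambda_e\res g(e)$ is $\Delta^0_2$. So the complement of $G$ is a $\Sigma^0_2$
class, and we can write
\[G=\{Y:\forall n\,\exists m\ R(Y\res m,n)\}\]
with $R$ computable.

The function that sends $n$ to the least $m$ with $R(X\res m,n)$ is total and
$X$-computable. It is therefore bounded everywhere by a computable function $h$. The
class
\[\{Y:\forall n\,\exists m\leq h(n)\ R(Y\res m,n)\}\]
is $\Pi^0_1$, so it equals some $P_e$, and $X\in P_e\subseteq G$. But then
$\lambda_e\in P_e$ and $\lambda_e\in G$, which contradicts the definition of $G$.
\end{proof}

\begin{theorem}\label{allDegrees}
If $X$ is noncomputable, then $\Comp^X$ is $\Sigma^1_1$-hard. If $X$ is also
hyperarithmetical, then $\Comp^X$ is $\Sigma^1_1$-complete.
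\end{theorem}

\begin{proof}
The upper bound is proved as in Theorem \ref{lowHard}. For hardness, Corollary
\ref{hypHard} and Lemma \ref{dichotomy} allow us to assume that $X'$ computes a function
$f$ that no $\mathbf 0'$-computable function dominates.

Carry out Section 3 relative to $\mathbf 0'$, with $R_e$ ranging over the subsets of
$\bQ$ that are c.e.\ in $\mathbf 0'$. Call the resulting orderings $\widehat M(K)$. Let
$L$ be a computable linear ordering. By the relativization of Proposition
\ref{reduction}, $\widehat M(K_L)$ has a $\mathbf 0'$-computable copy if and only if $L$
is ill founded. In the proof of Proposition \ref{hypCopy}, the runs and the function $t$
are now $\mathbf 0'$-computable, so $f$ still exceeds $t$ infinitely often. Since $X'$
computes both $\mathbf 0'$ and $f$, that proof gives an $X'$-computable copy of
$\widehat M(K_L)$, uniformly in $L$.

Now consider
\[(\eta+2+\eta)\cdot\widehat M(K_L).\]
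By Lemma \ref{inversion} with $Y=X$, this ordering has an $X$-computable copy, uniformly
in $L$. By Lemma \ref{inversion} with $Y=\varnothing$, it has a computable copy if and
only if $\widehat M(K_L)$ has a $\mathbf 0'$-computable copy, that is, if and only if $L$
is ill founded. This reduces any $\Sigma^1_1$ set to $\Comp^X$, as in Corollary
\ref{hypHard}.
\end{proof}

The orderings in the last proof have only finite blocks, but our low examples make
essential use of infinite blocks. Low orderings with only finite blocks can fail to have
computable copies \cite{FZsimple}, and we leave their classification open.

\begin{question}
Let $X$ be low and noncomputable. Is the set of $e\in\Comp^X$ for which all blocks of
$\Phi^X_e$ are finite $\Sigma^1_1$-complete?
\end{question}

\end{document}
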